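\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=23mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{Monochromatic and rainbow walks in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t(\ell,k)$ be the largest order of a tournament whose edges can be colored, with any number of colors, so that there is no monochromatic directed walk of length $\ell$ and no rainbow directed walk of length $k$. Gir\~ao, Illingworth, Michel, Savery, and Scott conjectured that $t(\ell,k)=\ell^{k-1}$. We prove this for all $k$ and all $\ell$ larger than an absolute constant.

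The restriction of this problem to transitive tournaments was raised by Lefmann, R\"odl, and Thomas in 1992. There we also treat small $\ell$, and show that the answer is $\Theta(\ell^{k-1})$ for all $\ell$ and $k$. The previous bounds differed by a factor of $k(\log k)^{1+o(1)}$.
\end{abstract}

\section{Introduction}

Color the pairs of $\{1,\dots,n\}$ with $q$ colors. By a well-known form of the Erd\H os--Szekeres theorem \cite{ES}, there is a monochromatic increasing path with $\ell$ edges as soon as $n>\ell^q$. When the number of colors is unrestricted, such a path need not exist. The patterns which do survive are described by the canonical Ramsey theorem.

\begin{theorem}[Erd\H os--Rado \cite{ER}]\label{thm:ER}
For every $s$ there is an $n$ such that each coloring of the pairs of $\{1,\dots,n\}$ has an $s$-element set on which one of the following holds: all pairs have the same color; all pairs have different colors; two pairs have the same color exactly when they have the same minimum; two pairs have the same color exactly when they have the same maximum.
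\end{theorem}

In the last three patterns, the edges of any increasing path have distinct colors. So a long increasing path which is monochromatic or rainbow is unavoidable, and the same follows for directed walks in large tournaments. To discuss the quantitative problem, we use the terminology of \cite{GIMSS}. In an edge-colored tournament,
\begin{itemize}
\item an \emph{$\ell$-flash} is a directed walk with $\ell$ edges, all of the same color, and
\item a \emph{$k$-rainbow} is a directed walk with $k$ edges, no two of the same color.
\end{itemize}
Let $t(\ell,k)$ be the largest order of an edge-colored tournament with no $\ell$-flash and no $k$-rainbow. Let $f(\ell,k)$ be the same maximum over transitive tournaments. Ordering $\{1,\dots,\ell\}^{k-1}$ lexicographically, and coloring each pair by the first coordinate in which it differs, gives
\begin{equation}\label{eq:lower}
t(\ell,k)\geq f(\ell,k)\geq \ell^{k-1}.
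\end{equation}

In 1992, Lefmann, R\"odl, and Thomas \cite{LRT} conjectured that $f(\ell,k)=\ell^{k-1}$, that is, that nothing is gained by using more than $k-1$ colors. They verified this for $\ell\leq 2$, for $k\leq 4$, and for $\ell\geq(3k)^{2k}$. Jiang and Mubayi \cite{JM} proved that $f(\ell,k)\leq(1+1/\sqrt\ell)^{k-4}\ell^{k-1}$ for $k\geq4$. More recently, Gir\~ao, Illingworth, Michel, Savery, and Scott \cite{GIMSS} established the conjecture for $\ell\geq k^3(\log k)^{1+o(1)}$, and proposed the following strengthening.

\begin{conjecture}[\cite{GIMSS}]\label{conj}
For all positive integers $\ell$ and $k$, we have $t(\ell,k)=\ell^{k-1}$.
\end{conjecture}

Towards it, they proved that
\[
t(\ell,k)\leq\min\big\{(1+2/\sqrt\ell)^k,\ k(\log k)^{1+o(1)}\big\}\cdot\ell^{k-1}.
\]
Their exact result does not extend to tournaments, however large $\ell$ is in terms of $k$. It ends with a reduction to the case $\ell=2$, and for general tournaments this case is open. Our first theorem avoids that reduction, and it needs no relation between $\ell$ and $k$.

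\begin{theorem}\label{thm:main}
There is an absolute constant $\ell_0$ such that $t(\ell,k)=\ell^{k-1}$ for all $\ell\geq\ell_0$ and all $k\geq1$.
\end{theorem}

Our second theorem determines the order of magnitude of $f(\ell,k)$ in the whole range of parameters. For fixed $\ell\geq3$, it removes the factor $k(\log k)^{1+o(1)}$ from the bound of \cite{GIMSS}.

\begin{theorem}\label{thm:order}
There is an absolute constant $A$ such that $f(\ell,k)\leq A\ell^{k-1}$ for all $\ell,k\geq1$.
\end{theorem}

We do not obtain the exact values for $\ell<\ell_0$. The constants produced by the proofs are very large, and we have not tried to optimize them.

The starting point is the approach of Gishboliner, Milojevi\'c, Sudakov, and Wigderson \cite{GMSW} to canonical Ramsey numbers of sparse graphs, whose roots go back to \cite{AJMP,LR}. If no color is popular, then a random sample is nearly rainbow. Otherwise many vertices have a heavy color, and one compares these colors. We use this dichotomy in Lemmas~\ref{lem:popular} and~\ref{lem:robust}. As in the work on constrained Ramsey numbers in \cite{GMSW,LS}, long rainbows are then glued together from short pieces. We also use robust vertices, which were introduced in \cite{LRT} and developed in \cite{GIMSS}. Two further ideas remove the dependence on $k$. We grow a rainbow at both ends simultaneously, so that a loss at one end is offset at the other. We also give extra weight to vertices which miss some colors, and this pays for the vertices that an induction has to discard.

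Section~\ref{sec:two} develops the two-ended construction and deduces Theorem~\ref{thm:order}. Section~\ref{sec:exact} uses the construction to find a dense set spanning only $k-1$ colors, and then proves Theorem~\ref{thm:main} by a weighted induction.

\section{Growing a rainbow at both ends}\label{sec:two}

From now on, $T$ is an edge-colored tournament with no $\ell$-flash, and $\chi(uv)$ is the color of the edge $u\to v$. A \emph{rainbow} is a $k$-rainbow for some $k\geq0$. For a set $S$ of colors, an \emph{$S$-walk} is a rainbow whose set of colors is exactly $S$. A set of vertices is \emph{$S$-free} if it spans no edge with a color in $S$. Each statement below has a mirror image, obtained by reversing all edges, which we use freely.

\subsection{Basic lemmas}

Let $U$ be a set of vertices and $c$ a color. The \emph{in-level} of $v\in U$ is the length of the longest walk of color $c$ in $U$ ending at $v$. It lies in $\{0,\dots,\ell-1\}$ and increases along every edge of color $c$ in $U$. Thus the in-levels split $U$ into $\ell$ classes, each of them $\{c\}$-free. \emph{Out-levels} are defined using walks starting at $v$.

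We say that $v$ \emph{receives} $S$ in $U$ if, for every $S'\subseteq S$, some $S'$-walk in $U$ ends at $v$. It \emph{sends} $S$ in $U$ if the same holds with walks starting at $v$. We omit $U$ when $U=V(T)$.

\begin{lemma}\label{lem:code}
For every vertex set $U$ and finite set $S$ of colors, there is a map $U\to\{0,\dots,\ell-1\}^S$, called the \emph{in-code}, with the following properties. Its fibers are $S$-free, and each vertex receives in $U$ the set of colors at which its in-code is nonzero. In particular, $U$ has an $S$-free subset of size at least $|U|/\ell^{|S|}$.
\end{lemma}
\begin{proof}
Write $S=\{c_1,\dots,c_p\}$. Given $v$, put $U_0=U$. Let the $i$th digit of $v$ be its in-level for $c_i$ in $U_{i-1}$, and let $U_i$ be the class of $U_{i-1}$ with that in-level. Vertices with the same digits have the same sets $U_i$, so the fibers are $S$-free. If the $i$th digit is nonzero, then every vertex of $U_i$ has an incoming edge of color $c_i$ from $U_{i-1}$. The required walks are therefore built backwards from $v$, using the chosen colors in decreasing order of index.
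\end{proof}

The mirror image of this map is the \emph{out-code}. The next observation explains why we ask for all subsets in the definitions of receiving and sending.

\begin{lemma}\label{lem:glue}
Suppose that $u$ receives $P$ in $U$, that $v$ sends $Q$ in $U'$, and that there is a $K$-walk from $u$ to $v$. Then there is a $(P\cup K\cup Q)$-walk from $U$ to $U'$.
\end{lemma}
\begin{proof}
Prepend a $(P\setminus K)$-walk and append a $(Q\setminus(P\cup K))$-walk.
\end{proof}

Both theorems are proved by considering a minimal counterexample, which has the following form.

\begin{definition}
Let $\rho\geq1$. We call $T$ \emph{$(\rho,m)$-critical} if it has no $(m+1)$-rainbow, but for each $0\leq i\leq m$ every set of more than $\rho\ell^{i-1}$ vertices spans an $i$-rainbow.
\end{definition}

The two ends of our rainbow will lie in sets $L$ and $R$, connected in one of three ways.

\begin{definition}
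A pair $(L,R)$ of nonempty vertex sets is \emph{linked} if one of the following holds.
\begin{itemize}
\item[(L1)] We have $u\to v$ for all $u\in L$ and $v\in R$.
\item[(L2)] There are a vertex $y$ and a color $e$ such that $u\to y\to v$ and $\chi(uy)\neq e=\chi(yv)$ for all $u\in L$ and $v\in R$.
\item[(L3)] There are vertices $y,z$ such that for all $u\in L$ and $v\in R$ we have $u\to y\to v$ and $u\to z\to v$, and these four edges have distinct colors.
\end{itemize}
A \emph{frame} in a $(\rho,m)$-critical tournament consists of a linked pair $(L,R)$ and disjoint color sets $P,Q$ such that $L$ and $R$ are each $(P\cup Q)$-free, every vertex of $L$ receives $P$, and every vertex of $R$ sends $Q$. Its \emph{deficit} is $j=m-|P|-|Q|$. Colors outside $P\cup Q$ are \emph{fresh}.
\end{definition}

Being linked is preserved when we pass to nonempty subsets. All edges inside $L$ or inside $R$ have fresh colors, and Lemma~\ref{lem:glue} shows that in a frame of deficit $j$,
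\begin{equation}\label{eq:fresh}
\text{every rainbow from $L$ to $R$ has at most $j$ fresh colors.}
\end{equation}
Our aim is to reduce the deficit one step at a time, while $L$ and $R$ shrink by a factor of only $\ell$ per step on average.

\subsection{Popular colors}

We first show that a set without a popular color contains a long rainbow, over whose colors we have some control.

\begin{lemma}\label{lem:sample}
Let $r\geq1$ and $\kappa=2^{11}r^{12}$. Suppose that $|U|\geq\kappa$ and that each color appears on fewer than $|U|^2/\kappa$ edges in $U$. Assign to each $u\in U$ a set $\Lambda(u)$ of at most four colors. Then $U$ spans an $r$-rainbow, ending at some vertex $u$, in which only the last edge can have a color in $\Lambda(u)$.
\end{lemma}
\begin{proof}
Sample $N=4r^3$ vertices of $U$ independently and uniformly. Two samples form an edge of a prescribed color with probability less than $2/\kappa$. By the union bound, with probability at least $1-5N^4/\kappa>0$ the following hold: the samples are distinct, disjoint edges between them have different colors, and no edge between them which avoids a sample $u$ has a color in $\Lambda(u)$. It suffices to find a rainbow path of length $r$, with distinct vertices, in such a sample.

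Suppose there is none. For each sampled vertex $u$, fix a longest rainbow path $\pi_u$ in the sample ending at $u$. At least $4r^2$ of these paths have the same length. This length is positive, because at most one vertex has no incoming edge. On the set of their endpoints, form a graph by joining each $u$ to the other endpoints lying on $\pi_u$. Its average degree is at most $2r-2$, so it has an independent set $I$ of size $r+1$.

Let $u\to v$ be an edge in $I$. Appending it to $\pi_u$ gives a path longer than $\pi_v$, so its color already appears on $\pi_u$. Since disjoint edges have different colors, it is the color of the last edge of $\pi_u$. If also $v\to w$ with $w\in I$, then that last edge is disjoint from $vw$, and hence $\chi(uv)\neq\chi(vw)$. It follows that a Hamiltonian path of $T[I]$ is rainbow, a contradiction.
\end{proof}

For $j\geq1$, let $\kappa_j$ be the value of $\kappa$ corresponding to $r=(j+2)^2$.

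\begin{lemma}\label{lem:popular}
Consider a frame of deficit $j\geq1$ with $|L|,|R|>\rho\ell^{j-1}$. If $U$ is a subset of $L$ or of $R$ and $|U|\geq\kappa_j$, then some color appears on at least $|U|^2/\kappa_j$ edges in $U$.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:sample} applies to $U$ with $r=(j+2)^2$. Deleting at most $j+1$ edges from an $r$-rainbow leaves a piece of length at least $j+1$. Thus $U$ spans a $(j+1)$-rainbow avoiding any prescribed $j+1$ colors. In each case we contradict \eqref{eq:fresh}.

Assume (L1), and by symmetry let $U\subseteq L$. Take a $j$-rainbow $\pi'$ in $R$, and a $(j+1)$-rainbow $\pi$ in $U$ avoiding its colors. Consider the edge from the end of $\pi$ to the start of $\pi'$. If its color is not on $\pi$, append it to $\pi$. Otherwise its color is fresh and not on $\pi'$, and we prepend it to $\pi'$. Either way we obtain $j+1$ fresh colors.

Assume (L2). If $U\subseteq R$, fix $u\in L$ and walk from $u$ through $y$ to a $(j+1)$-rainbow in $U$ avoiding $\chi(uy)$ and $e$. So let $U\subseteq L$. There is a rainbow $\pi'$ with $j$ fresh colors which starts at $y$ and then stays in $R$. Indeed, after an edge of color $e$ we follow a $j$-rainbow in $R$ if $e$ is not fresh, and a $(j-1)$-rainbow in a largest $\{e\}$-free subset of $R$ if $e$ is fresh. Take a $(j+1)$-rainbow $\pi$ in $U$ avoiding the colors of $\pi'$, and let $u$ be its end. If $\chi(uy)$ is not on $\pi$, continue $\pi$ through $y$ to $R$. Otherwise prepend $uy$ to $\pi'$. Again we obtain $j+1$ fresh colors.

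Assume (L3), and by symmetry let $U\subseteq L$. Fix $v\in R$ and use the sets $\Lambda(u)=\{\chi(uy),\chi(yv),\chi(uz),\chi(zv)\}$ in Lemma~\ref{lem:sample}. The resulting $r$-rainbow contains at most one of the four colors, so it extends to $v$ through $y$ or through $z$.
\end{proof}

\subsection{Balanced colors}

Call a fresh color \emph{balanced} if at most a $(\frac1\ell+\frac1{10})$-fraction of $L$ has in-level $0$ for it in $L$, and at most a $(\frac1\ell+\frac1{10})$-fraction of $R$ has out-level $0$ for it in $R$. Put $\eps=10^{-6}$.

\begin{lemma}\label{lem:balanced}
Let $\ell\geq3$, and consider a frame of deficit $j\geq1$ with $\ell^{\eps j}\geq(2\kappa_j)^{1/\eps}$. If $|L|$ and $|R|$ both exceed $\rho\max\{\ell^{j-1},\ell^{(1-\eps)j}\}$, then there is a balanced color.
\end{lemma}
\begin{proof}
We begin by building rainbows out of short blocks, any of which can be left out. A single block is obtained much as in the proof of the upper bound on $t(\ell,k)$ in \cite{GIMSS}.

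\begin{claim}\label{cl:blocks}
Let $1\leq h\leq j$ be an integer, and let $U\subseteq L$ satisfy $|U|>\rho\ell^{h-1+\eps j}$. There are a vertex $u\in U$ and a set of $h$ colors, partitioned into blocks of size at most $\lceil\eps j\rceil$, such that for every union $K$ of blocks some $K$-walk in $U$ ends at $u$.
\end{claim}
\begin{proof}
Write $h=t_1+\dots+t_p$ with $p\leq1/\eps$ and $1\leq t_i\leq\lceil\eps j\rceil$. We construct sets $U=U_0\supseteq\dots\supseteq U_p$ and blocks $S_i$ of size $t_i$. The set $U_i$ will be $S_i$-free, of size at least $|U_{i-1}|/(2\kappa_j\ell^{t_i})$, and each of its vertices will end an $S_i$-walk in $U_{i-1}$.

Given $U_{i-1}$, put $s=|U_{i-1}|/(2\kappa_j)$. Our assumptions give $s>\rho\ell^{t_i-1}$. By Lemma~\ref{lem:popular}, there is a color $a$ such that at least $s$ vertices of $U_{i-1}$ have at least $s$ outgoing edges of color $a$ in $U_{i-1}$. These vertices include an $\{a\}$-free set of size more than $\rho\ell^{t_i-2}$, which spans a $(t_i-1)$-rainbow, ending at $x$, say. Let $S_i$ consist of its colors together with $a$. Take for $U_i$ a largest $S_i$-free set of out-neighbors of $x$ in color $a$ inside $U_{i-1}$.

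The blocks are disjoint by construction. Any $u\in U_p$ has the required property, as we can concatenate the chosen blocks backwards from $u$.
\end{proof}

Apply the claim to $L$ with $h=\lceil(1-2\eps)j\rceil$, obtaining a vertex $u$ and a set $S$ of $h$ fresh colors. We assert that
\begin{equation}\label{eq:small}
\text{every $S$-free subset of $R$ has at most $\rho\ell^{5\eps j}$ vertices.}
\end{equation}
If not, the mirror image of the claim gives a vertex $v\in R$ and $\lceil4\eps j\rceil$ further fresh colors, arranged in blocks. Join $u$ to $v$ by a rainbow of length at most two, and extend it at both ends by all the blocks which avoid its colors. At most two blocks are left out, and a color of each of them appears on the joining walk. So the number of fresh colors is at least
\[
(1-2\eps)j+4\eps j-2(\lceil\eps j\rceil-1)>j,
\]
contrary to \eqref{eq:fresh}.

Next we use entropy, with natural logarithms. Call a random variable with values in $\{0,\dots,\ell-1\}$ \emph{skewed} if it equals $0$ with probability more than $\frac1\ell+\frac1{10}$. Its entropy is then at most $(1-10^{-3})\ln\ell$. Indeed, Pinsker's inequality bounds the entropy by $\ln\ell-0.02$, which suffices when $\ln\ell\leq20$, and otherwise we use the bound $\ln2+0.9\ln\ell$.

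Choose $v\in R$ uniformly at random. Consider two vectors indexed by $S$: the vector of out-levels of $v$ in $R$, and the out-code of $v$ in $R$. Both maps have $S$-free fibers, so by \eqref{eq:small} both vectors have entropy at least $(1-6\eps)j\ln\ell$. Since $|S|\leq j$, subadditivity shows that each vector has at most $0.006j$ skewed coordinates. In particular, the expected number of nonzero digits in the out-code is at least $0.99j\cdot(1-\frac13-\frac1{10})>0.56j$. Hence some vertex sends in $R$ a set $Q'\subseteq S$ with $|Q'|\geq0.56j$.

Now repeat the argument with the roles of $L$ and $R$ exchanged. We get a set $S'$ of fresh colors such that the in-level of a random vertex of $L$ is skewed for at most $0.006j$ of them. We also get a vertex which receives in $L$ a set $P'\subseteq S'$ with $|P'|\geq0.56j$. Lemma~\ref{lem:glue} and \eqref{eq:fresh} give $|P'\cup Q'|\leq j$, so $|S\cap S'|\geq0.12j$. At most $0.012j$ colors of $S\cap S'$ fail to be balanced.
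\end{proof}

We can now reduce the deficit until it is bounded, losing only a factor of $\sqrt2$ over all steps together.

\begin{proposition}\label{prop:frame}
For every $\theta>0$ there is a constant $B(\theta)>1$ for which the following holds. Let $\ell\geq3$ and $\ell>\sqrt2/\theta$. Let $T$ be $(\rho,m)$-critical, and let $(L_0,R_0)$ be linked with $|L_0|,|R_0|\geq\theta\rho\ell^m$. Then there is a frame with $L\subseteq L_0$ and $R\subseteq R_0$ whose deficit $j\geq0$ satisfies
\[
\ell^j<B(\theta)\qquad\text{and}\qquad |L|,|R|\geq\theta\rho\ell^j/\sqrt2.
\]
\end{proposition}
\begin{proof}
For a frame of deficit $j$, put $x=|L|/(\rho\ell^j)$ and $y=|R|/(\rho\ell^j)$. Starting from $(L_0,R_0)$ and $P=Q=\varnothing$, we decrease $j$ while maintaining
\[
\Phi:=x^{-2}+y^{-2}\leq2\theta^{-2}.
\]
This implies $x,y\geq\theta/\sqrt2>1/\ell$. Suppose that $\ell^j\geq B(\theta)$. Since $\kappa_j$ is polynomial in $j$, the hypotheses of Lemma~\ref{lem:balanced} hold if $B(\theta)$ is large enough. Let $c$ be a balanced color.

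Replace $L$ by one of its in-level classes for $c$, and $R$ by one of its out-level classes, where the two levels are not both zero. If the level chosen in $L$ is nonzero, every vertex in that class receives $P\cup\{c\}$, and we add $c$ to $P$. Otherwise we add $c$ to $Q$. This gives a frame of deficit $j-1$, and it remains to choose the classes so that $\Phi$ does not increase.

Let the zero classes make up fractions $\frac1\ell+\del_L$ of $L$ and $\frac1\ell+\del_R$ of $R$. If $\del_L\leq0$ or $\del_R\leq0$, we can choose classes containing at least a $1/\ell$-fraction of each set. So assume that $0<\del_L,\del_R\leq\frac1{10}$. Taking the largest nonzero class of $L$ and the zero class of $R$ multiplies $x$ by at least $1-\frac32\del_L$ and $y$ by at least $1+3\del_R$. The opposite choice is symmetric. By convexity and a check of the endpoints,
\[
\big(1-\tfrac32\del\big)^{-2}+(1+3\del)^{-2}\leq2\qquad\text{for }0\leq\del\leq\tfrac1{10}.
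\]
Thus the two resulting values of the potential sum to at most $2\Phi$, and one of the choices works.
\end{proof}

\subsection{Transitive tournaments}

For bounded $\ell$, Proposition~\ref{prop:frame} already gives Theorem~\ref{thm:order}.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We have $f(\ell,k)=\ell^{k-1}$ for $\ell\leq2$ by \cite{LRT}, and for $\ell\geq\ell_0$ by Theorem~\ref{thm:main}, whose proof does not use the present one. So let $3\leq\ell<\ell_0$. Choose an even integer $A$ such that $A/3>\ell^{j+1}f(\ell,j+1)$ for all such $\ell$ and all $j\geq0$ with $\ell^j<B(1/2)$. This is possible because $f$ is finite, by Theorem~\ref{thm:ER}.

Suppose that $m$ is minimal with $f(\ell,m+1)>A\ell^m$. A transitive tournament witnessing this is $(A,m)$-critical, and its first and second halves satisfy (L1). Since $\ell>2\sqrt2$, Proposition~\ref{prop:frame} applies with $\theta=1/2$. It gives a frame with $\ell^j<B(1/2)$ and $|L|,|R|\geq A/3$. By the choice of $A$, the set $R$ spans a $(j+1)$-rainbow, and by Lemma~\ref{lem:code} the set $L$ spans a $(j+1)$-rainbow with different colors. The edge from the end of the latter to the start of the former extends at least one of them. This contradicts \eqref{eq:fresh}.
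\end{proof}

\section{The exact result for tournaments}\label{sec:exact}

The proof of Theorem~\ref{thm:main} has three steps. In a minimal counterexample, we find a set $X$ of size $\Omega(\ell^m)$ which spans only $m=k-1$ colors. We then show that, for any subset of these colors, most vertices of $X$ can supply that subset to a rainbow. Finally, we use $X$ to bound the size of the whole tournament.

\subsection{A dense set with few colors}

\begin{lemma}\label{lem:palette}
There is an absolute constant $\theta_0>0$ such that the following holds for all sufficiently large $\ell$ and all $m\geq1$. If $T$ is $(1,m)$-critical and has $n\geq\ell^m$ vertices, then there are a set $C$ of $m$ colors and a set $X$ of at least $\theta_0\ell^m$ vertices such that every edge in $X$ has a color in $C$.
\end{lemma}
\begin{proof}
Large tournaments contain large transitive subtournaments. Hence there is a constant $N$ such that any $N$ vertices include a transitive $5$-tuple with one of the patterns in Theorem~\ref{thm:ER}. By averaging, for some absolute constant $\eta>0$ there are vertices $y,z$ and at least $\eta n^3$ triples $(u,w,v)$ such that the tuples $(u,y,w,z,v)$ are transitive in this order and all have the same pattern. Put $\theta_0=10^{-10}\eta$.

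Suppose the pattern is monochromatic. Then $a=\chi(yz)$ appears on at least $\eta n^2$ edges, so at least $\eta n/2$ vertices have at least $\eta n/2$ outgoing edges of color $a$. They include an $\{a\}$-free set of size at least $\eta n/(2\ell)>\ell^{m-2}$, which spans an $(m-1)$-rainbow, ending at $x$, say. Let $C$ consist of its colors together with $a$, and let $X$ be the out-neighborhood of $x$ in color $a$. Each vertex of $X$ ends a $C$-walk, so all its outgoing edges have colors in $C$.

Otherwise, after reversing all edges if necessary, either the pattern is rainbow, or two of its edges have the same color exactly when they have the same tail. Assign each color of $T$ independently and uniformly to one of the color classes of the pattern. Keep those tuples in which the color of every edge is assigned to the class containing that edge. For some assignment, at least $\theta_0n^3$ tuples are kept. Let $L$, $X$, and $R$ be the sets of vertices occurring in them as $u$, $w$, and $v$, respectively. Each has size at least $\theta_0n$.

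The pair $(L,R)$ satisfies (L3) for the rainbow pattern, and (L2) with $e=\chi(yz)$ for the other pattern. As $\ell\geq B(\theta_0)$, Proposition~\ref{prop:frame} gives a frame of deficit $0$. Put $C=P\cup Q$. By \eqref{eq:fresh}, there are $u\in L$ and $v\in R$ such that every rainbow from $u$ to $v$ has all its colors in $C$. This applies to the walk $u,y,w,z,v$ for each $w\in X$, since its four colors are assigned to four different classes. If an edge $w\to w'$ in $X$ had a color outside $C$, then $u,y,w,w',z,v$ would also be a rainbow, which is impossible.
\end{proof}

\subsection{Robust vertices}

The following is a variant of the notion used in \cite{GIMSS,LRT}.

\begin{definition}
A vertex is \emph{$S$-robust} if, for every color $a$, it is the start of an $(S\setminus\{a\})$-walk and the end of an $(S\setminus\{a\})$-walk. Here $a$ need not belong to $S$.
\end{definition}

We will show that in a dense set colored only from $S$, nearly all vertices are $S$-robust. We need a simple sprinkling argument.

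\begin{lemma}\label{lem:sprinkle}
Suppose that all edges in $U$ have colors in $S$, and that $|U|\geq\del\ell^{|S|}$. Let $\Pi\subseteq S$ contain each color independently with probability at least $1/4$. Then, with probability at least $1-(1-\del)^{\lfloor\ell/4\rfloor}$, some vertex receives $S\setminus\Pi$ in $U$.
\end{lemma}
\begin{proof}
The in-code is injective on $U$. Choose $\lfloor\ell/4\rfloor$ independent uniform vectors in $\{0,\dots,\ell-1\}^S$. With at least the stated probability, one of them is the in-code of a vertex. The union of their zero sets contains each color independently with probability at most $1/4$, so it can be coupled to lie inside $\Pi$. Now apply Lemma~\ref{lem:code}.
\end{proof}

\begin{lemma}\label{lem:robust}
Let $\theta>0$ and let $\ell$ be sufficiently large in terms of $\theta$. Suppose that $T$ is $(1,m)$-critical, that $S$ is a set of $j\leq m$ colors, and that all edges in $U$ have colors in $S$. Then at most $\theta\ell^j$ vertices of $U$ are not $S$-robust.
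\end{lemma}
\begin{proof}
Every vertex is $\varnothing$-robust, so assume $j\geq1$. Let $Z$ be the set of $s\in U$ for which there is a color $\gamma(s)$ such that no $(S\setminus\{\gamma(s)\})$-walk starts at $s$. By symmetry, it suffices to prove that $|Z|\leq\theta\ell^j/2$. Put $\eta=\theta/400$. Call $s\in Z$ \emph{heavy} if at least $\eta\ell^j$ of its outgoing edges in $U$ have the same color, and \emph{light} otherwise.

\begin{claim}
There are at most $\theta\ell^j/4$ heavy vertices.
\end{claim}
\begin{proof}
Let $s$ be heavy in color $a$, and let $E\subseteq S\setminus\{a\}$. The out-neighbors of $s$ in color $a$ include an $(E\cup\{a\})$-free subset of $U$ of size at least $\eta\ell^{j-|E|-1}>\ell^{j-|E|-2}$. This set spans a rainbow using all the remaining colors of $S$. Hence $s$ starts an $(S\setminus E)$-walk. In particular, $\gamma(s)=a$.

It follows that if $s\to s'$ are heavy and $\gamma(s)\neq\gamma(s')$, then
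\begin{equation}\label{eq:own}
\chi(ss')\in\{\gamma(s),\gamma(s')\}.
\end{equation}
Indeed, otherwise $s'$ starts an $(S\setminus\{\gamma(s),\chi(ss')\})$-walk, to which we could prepend $ss'$.

Identify each vertex of $U$ with its vector of in-levels in $U$. This embeds $U$ in $\{0,\dots,\ell-1\}^S$. For a \emph{type} $\tau=(a,i)$, with $a\in S$ and $0\leq i<\ell$, let $H_\tau$ be the set of vectors whose $a$-coordinate is $i$. Let $Z_\tau$ be the set of heavy $s\in H_\tau$ with $\gamma(s)=a$. This set is $\{a\}$-free and spans no $(j-1)$-rainbow, so $|Z_\tau|\leq\ell^{j-2}$.

For distinct types $\tau,\tau'$, one of $Z_\tau\cap H_{\tau'}$ and $Z_{\tau'}\cap H_\tau$ is empty. This is clear if the types have the same color. Otherwise, two vertices taken from these two sets would agree in both relevant coordinates, contrary to \eqref{eq:own}. We may therefore define a tournament on the types in which $\tau\to\tau'$ implies $Z_\tau\cap H_{\tau'}=\varnothing$. If $\tau$ has $d$ out-neighbors, of which $d_a$ have color $a$, then
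\[
|Z_\tau|\leq\prod_{a\in S}(\ell-d_a)\leq\ell^je^{-d/\ell}.
\]
List the types in increasing order of out-degree. The $i$th has out-degree at least $(i-1)/2$. So the number of heavy vertices is at most
\[
\sum_{i\geq1}\min\big\{\ell^{j-2},\ \ell^je^{-(i-1)/(2\ell)}\big\}\leq\Big(\frac{\ell^{3/2}+1}{\ell^2}+(2\ell+1)e^{-\sqrt\ell/2}\Big)\ell^j\leq\frac{\theta\ell^j}{4}.\qedhere
\]
\end{proof}

\begin{claim}
There are at most $\theta\ell^j/4$ light vertices.
\end{claim}
\begin{proof}
Suppose there are $N>\theta\ell^j/4$ light vertices. They span at least $\binom N3\geq N^3/7$ paths $s\to y\to v$. For at most $3\eta\ell^jN^2\leq0.03N^3$ of these paths, two of the colors $\gamma(s),\chi(sy),\chi(yv)$ coincide. Fix $y$ for which at least $N^2/10$ pairs $(s,v)$ give three distinct colors.

Place each color independently and uniformly into one of three sets $K_1,K_2,K_3$. Let $L$ be the set of light $s$ with $s\to y$, $\gamma(s)\in K_1$, and $\chi(sy)\in K_2$. Let $R$ be the set of light $v$ with $y\to v$ and $\chi(yv)\in K_3$. Since $\mathbb E[|L||R|]\geq N^2/270$, with probability at least $1/540$ we have $|L|,|R|\geq N/540\geq\theta\ell^j/2160$.

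Independently, choose a uniformly random subset $\Gamma\subseteq S$, and put $P=\Gamma\setminus K_1$. We use Lemma~\ref{lem:sprinkle} twice. First condition on the partition, which determines $L$, and take $\Pi=S\setminus\Gamma$. Next condition only on $K_3$, which determines $R$. Each color of $S$ then lies in $P$ independently with probability at least $1/4$, so we may take $\Pi=P$ in the mirror image of the lemma. For large $\ell$, the two failure probabilities sum to less than $1/540$. Hence for some outcome there are a vertex $u$ which receives $P$ in $L$ and a vertex $v$ which sends $S\setminus P$ in $R$.

Let $K=\{\chi(uy),\chi(yv)\}$, and take a $(P\setminus K)$-walk in $L$ from some vertex $s$ to $u$. As $\gamma(s)\in K_1$, we have $\gamma(s)\notin P\cup K$. Continue through $y$ to $v$, and then along a rainbow with color set $S\setminus(P\cup K\cup\{\gamma(s)\})$. The result is an $(S\setminus\{\gamma(s)\})$-walk starting at $s$, a contradiction.
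\end{proof}

The two claims give $|Z|\leq\theta\ell^j/2$, as required.
\end{proof}

\subsection{Main induction}

A natural way to prove $|V(T)|\leq\ell^m$ is to split the vertices into the $\ell$ level classes of a color $c$, find a long rainbow in the largest class, and extend it by an edge of color $c$. This fails when the ends of that rainbow meet no edge of color $c$. We cannot simply delete such vertices, because there is no slack in the bound.

However, a vertex which misses $c$ can be put into many classes at once, provided we know that it is not the start, or not the end, of the rainbow to be extended. An edge to a robust vertex gives exactly this information once its color has been processed. The weights below record the expected future gain from such copying, and they pay for the vertices that must be deleted.

\begin{proposition}\label{prop:count}
Let $\ell\geq12$, and suppose that $T$ has no $(m+1)$-rainbow. Let $C$ be a set of $m$ colors and let $X$ be a set of at least $10$ vertices. Suppose that, for every $S\subseteq C$, at most $|X|/10$ vertices of $X$ are not $S$-robust. Then $T$ has at most $\ell^m$ vertices.
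\end{proposition}
\begin{proof}
For a vertex $w$ and a set $S$ of colors, let $\mu_S(w)$ be the fraction of vertices of $X$ joined to $w$, in either direction, by an edge with a color in $S$. We write $\mu_c$ for $\mu_{\{c\}}$. Every edge at a $C$-robust vertex has a color in $C$, so
\begin{equation}\label{eq:mass}
\mu_C(w)\geq0.9-1/|X|\geq0.8\qquad\text{for all }w\in V(T).
\end{equation}

Let $S\subseteq C$, let $D=C\setminus S$, and let $W$ be an $S$-free set. For $w\in W$, let $g(w)$ be the number of colors in $D$ which appear on no edge of $T[W]$ at $w$. Define the weight of $W$ by
\[
\omega_S(W)=\sum_{w\in W}6^{\,g(w)\mu_S(w)}.
\]
We prove by induction on $|D|$ that
\begin{equation}\label{eq:IH}
\text{if $\omega_S(W)>\ell^{|D|}$, then $W$ spans a $(|D|+1)$-rainbow.}
\end{equation}
Since $\omega_\varnothing(V(T))=|V(T)|$, this implies the proposition. If $D=\varnothing$, then $\omega_S(W)=|W|$, so $W$ spans an edge. Assume from now on that $D\neq\varnothing$.

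\paragraph{Step 1: splitting by one color.}
Fix $c\in D$. Call a vertex a \emph{$c$-start}, respectively a \emph{$c$-end}, if it is the start, respectively the end, of a $|D|$-rainbow in $T$ avoiding $S\cup\{c\}$. We define sets $W^c_0,\dots,W^c_{\ell-1}\subseteq W$. Call the first $\lfloor\ell/2\rfloor$ of them \emph{lower} and the rest \emph{upper}. Each $w\in W$ is placed according to the first of the following rules that applies.
\begin{enumerate}
\item If $w$ has an outgoing edge of color $c$ in $W$, put it in $W^c_i$, where $i$ is its in-level for $c$ in $W$.
\item If $w$ has an incoming edge of color $c$ in $W$, put it in $W^c_{\ell-1}$.
\item If $w$ is not a $c$-end, put it in all the lower sets.
\item If $w$ is not a $c$-start, put it in all the upper sets.
\item Otherwise \emph{discard} $w$.
\end{enumerate}
The index increases along every edge of color $c$ in $W$, so each $W^c_i$ is $(S\cup\{c\})$-free. Every $c$-end in a lower set has an outgoing edge of color $c$ in $W$, and every $c$-start in an upper set has an incoming one. Thus a $|D|$-rainbow in any $W^c_i$ extends to a $(|D|+1)$-rainbow in $W$. By the induction hypothesis, it suffices to find $c$ and $i$ with $\omega_{S\cup\{c\}}(W^c_i)>\ell^{|D|-1}$. This will follow from
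\begin{equation}\label{eq:average}
\sum_{c\in D}\sum_{i=0}^{\ell-1}\omega_{S\cup\{c\}}(W^c_i)\geq|D|\,\omega_S(W).
\end{equation}

\paragraph{Step 2: paying for the discarded vertices.}
We verify \eqref{eq:average} for each vertex $w\in W$ separately, and drop $w$ from the notation $g$ and $\mu$. Let $F$ be the set of colors $c\in D$ for which $w$ is discarded. Then $|F|\leq g$.

For $c\in D\setminus F$, the copies of $w$ contribute at least $6^{g(\mu_S+\mu_c)}$ to the inner sum. Indeed, under rule 1 or 2, the single copy still misses at least $g$ colors of $D\setminus\{c\}$. Under rule 3 or 4, there are at least $6$ copies, each missing at least $g-1$ such colors, and $\mu_S+\mu_c\leq1$. So it is enough to prove that
\begin{equation}\label{eq:vertex}
\sum_{c\in D\setminus F}6^{g\mu_c}\geq|D|.
\end{equation}
This is clear if $F=\varnothing$.

Otherwise, consider any $c\in F$. Then $w$ is both a $c$-start and a $c$-end. As $|D|+|S|+1=m+1$, no $(S\cup\{c\})$-walk starts or ends at $w$. It follows that $w$ has no edge with a color in $S$ to an $(S\cup\{c\})$-robust vertex, and so $\mu_S\leq0.1$. It also follows that $w$ has no edge of color $c$ to an $S$-robust vertex. The latter holds for every $c\in F$, so $\mu_F\leq0.1$. By \eqref{eq:mass} we get $\mu_{D\setminus F}\geq0.6$, and therefore
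\[
\sum_{c\in D\setminus F}6^{g\mu_c}\geq\sum_{c\in D\setminus F}(1+g\mu_c\ln6)\geq|D|-g+0.6\,g\ln6\geq|D|.
\]
This proves \eqref{eq:vertex}, and hence \eqref{eq:average} and \eqref{eq:IH}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta_0$ be given by Lemma~\ref{lem:palette}. Choose $\ell_0\geq\max\{12,10/\theta_0\}$ large enough for that lemma, and for Lemma~\ref{lem:robust} with $\theta=\theta_0/10$. Fix $\ell\geq\ell_0$. By \eqref{eq:lower}, only the upper bound needs proof.

Suppose that $m$ is minimal with $t(\ell,m+1)>\ell^m$. Since $t(\ell,1)=1$, we have $m\geq1$. Let $T$ be an edge-colored tournament on more than $\ell^m$ vertices with no $\ell$-flash and no $(m+1)$-rainbow. By minimality, $T$ is $(1,m)$-critical. Lemma~\ref{lem:palette} gives a set $C$ of $m$ colors and a set $X$ with $|X|\geq\theta_0\ell^m\geq10$, all of whose edges have colors in $C$.

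Let $S\subseteq C$. By Lemma~\ref{lem:code}, we can partition $X$ into at most $\ell^{m-|S|}$ sets in which all edges have colors in $S$. By Lemma~\ref{lem:robust}, each of them contains at most $\theta_0\ell^{|S|}/10$ vertices that are not $S$-robust. So $X$ contains at most $\theta_0\ell^m/10\leq|X|/10$ such vertices. Proposition~\ref{prop:count} now shows that $T$ has at most $\ell^m$ vertices, a contradiction.
\end{proof}

\end{document}
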